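\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\imun}{\sqrt{-1}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{On strong positivity of Schur forms \\ and positivity of the curvature on tensors of low rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Finski proved that Schur forms of Nakano and dual Nakano positive vector bundles are positive. We show that for a bundle of rank $r$ over a manifold of dimension $n$, it suffices to assume positivity of the curvature on tensors of rank at most $\min(r,\lceil n/2\rceil)$. This bound is optimal in every even dimension, and optimal up to one in odd dimensions. We also strengthen the conclusion: Schur forms of (dual) Nakano positive bundles are strongly positive, and they satisfy a sharp lower bound in terms of the determinant of the curvature. For each Schur polynomial, we find the exact rank of tensors which guarantees positivity, or strong positivity, in all dimensions.

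The proofs express Schur forms through Gaussian moments with an indefinite covariance, and use a pushforward identity over a Grassmannian to split these moments into non-negative pieces.

\tableofcontents

\section{Introduction}

This paper is concerned with two questions about Schur forms: how much positivity of the curvature is needed to make them positive, and how positive they then are.

Let $(E,h^E)$ be a Hermitian holomorphic vector bundle of rank $r$ over a complex manifold $X$ of dimension $n$, and let $R^E$ be its Chern curvature. The Chern forms are given by $\det(\Id+\frac{\imun t}{2\pi}R^E)=\sum c_i(E,h^E)t^i$. We write $\Lambda(k,r)$ for the set of partitions $a=(a_1\geq\dots\geq a_k\geq 0)$ of $k$ with $a_1\leq r$. For $1\leq k\leq n$ and $a\in\Lambda(k,r)$, the \textit{Schur form} of type $a$ is the real $(k,k)$-form
\begin{equation}\label{eq_schur}
P_a(c(E,h^E))=\det\big(c_{a_i-i+j}(E,h^E)\big)_{i,j=1}^{k}.
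\end{equation}

There are three notions of positivity for a real $(k,k)$-form $\alpha$, see Harvey-Knapp \cite{HK}. For a $(k,0)$-form $\xi$, put $\Omega(\xi):=(\imun)^{k^2}\xi\wedge\overline{\xi}$. The form $\alpha$ is \textit{positive} if $\alpha\wedge\Omega(\beta)>0$ for all non-zero $(n-k,0)$-forms $\beta$, and \textit{weakly positive} if this holds for decomposable $\beta$. It is \textit{strongly positive} if it lies in the interior of the convex cone generated by the forms $\Omega(\xi)$ with $\xi$ decomposable. The closures of these cones define the three notions of non-negativity. Strong positivity implies positivity, which implies weak positivity, and both implications are strict for $2\leq k\leq n-2$.

In local coordinates and in a unitary frame of $E$, write
\begin{equation}\label{eq_curv}
\frac{\imun}{2\pi}R^E=\sum c_{jl\lambda\mu}\,\imun\, dz_j\wedge d\overline{z}_l\otimes e_\lambda^*\otimes e_\mu,
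\qquad
q(\tau):=\sum c_{jl\lambda\mu}\,\tau_{\lambda j}\overline{\tau}_{\mu l}.
\end{equation}
Fix an integer $m\geq 1$. The bundle is \textit{$m$-Nakano positive} if $q(\tau)>0$ for all non-zero $r\times n$ matrices $\tau$ of rank at most $m$. It is \textit{$m$-dual Nakano positive} if the same holds with $c_{jl\mu\lambda}$ in place of $c_{jl\lambda\mu}$, see \cite[Definition VII.6.5]{Dem} and \cite[\S 2.1]{Fin}. We call the bundle \textit{$m$-positive} if it has one of these two properties. For $m=1$ this is Griffiths positivity, and for $m\geq\min(r,n)$ it is (dual) Nakano positivity.

Finski \cite[Theorem 1.1]{Fin} proved that all Schur forms are positive if $m\geq\min(r,n)$. Our main result improves both the assumption and the conclusion.

\begin{thm}\label{thm_main}
Let $m,r,n$ be positive integers.

a) If $m\geq\min(r,n/2)$, then all Schur forms of any $m$-positive bundle of rank $r$ over a manifold of dimension $n$ are positive.

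b) If $m\geq\min(r,(2n-1)/3)$, then they are strongly positive. In particular, Schur forms of Nakano and of dual Nakano positive bundles are strongly positive.

c) If $m<\min(r,\lfloor n/2\rfloor)$, then there is an $m$-positive bundle of rank $r$ over a ball in $\comp^n$ whose Chern form $c_{m+1}$ is not non-negative.
\end{thm}

Thus, for $n\neq 2m+1$, the condition $m\geq\min(r,n/2)$ is necessary and sufficient for the conclusion of Finski's theorem.

We deduce Theorem \ref{thm_main} from results on individual Schur forms. For $m\geq 1$, put
\[
e_m(a):=\sum_i\max(a_i-m,0).
\]

\begin{thm}\label{thm_ind}
Let $(E,h^E)$ be $m$-positive, let $a\in\Lambda(k,r)$ with $1\leq k\leq n$, and put $d:=n-k$.

a) If $a_1\leq m$, then $P_a(c(E,h^E))$ is strongly positive.

b) If $e_m(a)\leq m-d$, then $P_a(c(E,h^E))$ is positive.

c) If $d<m$ and $e_{m-d}(a)\leq m-d$, then $P_a(c(E,h^E))$ is strongly positive.
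\end{thm}

\begin{thm}\label{thm_opt}
In each of the following cases, there is an $m$-Nakano positive bundle, and also an $m$-dual Nakano positive bundle, of rank $r$ over a ball in $\comp^n$, whose Schur form of type $a\in\Lambda(k,r)$ is not non-negative.

a) We have $P_a=c_k$ and $m<\min(k,n-k)$.

b) We have $a_1>m$, and $n$ is large enough in terms of $a$.
\end{thm}

Consequently, for a fixed partition $a$, three statements are equivalent: $P_a$ is positive for all $m$-positive bundles in all dimensions; it is strongly positive for all of them; and $a_1\leq m$.

\begin{rem}
The proofs are pointwise, so the non-negative versions of Theorem \ref{thm_ind} follow by passing to the limit. Strong positivity is the property that allows one to multiply a Schur form by a weakly positive form or current without losing weak positivity.
\end{rem}

Our last result makes Finski's theorem quantitative. Let $N_a$ be the value of $P_a$ at $c_i=\binom{r}{i}$. It is a positive integer, see Section \ref{sect_two}. Assume that $(E,h^E)$ is (dual) Nakano positive, and let $\omega$ be a positive $(1,1)$-form. At a given point, choose coordinates with $\omega=\sum\imun\,dz_j\wedge d\overline{z}_j$, and let $g_\omega$ be the geometric mean of the $nr$ eigenvalues of the form $q$ from (\ref{eq_curv}), or of its dual version.

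\begin{thm}\label{thm_bound}
For any (dual) Nakano positive $(E,h^E)$ and any $a\in\Lambda(k,r)$, $1\leq k\leq n$, we have
\begin{equation}\label{eq_bound}
P_a(c(E,h^E))\wedge\omega^{n-k}\geq N_a\, g_\omega^k\,\omega^n.
\end{equation}
For $k=n$, equality holds at a point if and only if $\imun R^E=\omega'\otimes A$ there, where $\omega'$ is a positive $(1,1)$-form and $A$ is a positive definite endomorphism, which must be scalar unless $P_a$ is a power of $c_r$.
\end{thm}

The form $g_\omega^n\omega^n$ does not depend on $\omega$. Up to a constant, it is the Monge-Amp\`ere volume form of Demailly \cite{DemHYM,DemMA}, who bounded it from above by $c_1^n$. Theorem \ref{thm_bound} gives such a bound for each term in the Schur expansion of $c_1^n$.

We now compare these statements with earlier work. Griffiths \cite{Gri} asked whether the characteristic forms in question are positive for $m=1$. The numerical counterpart is the theorem of Fulton-Lazarsfeld \cite{FL}. For dual Nakano non-negative bundles, Bott-Chern \cite{BC} proved non-negativity of Chern forms, and Li \cite{Li} proved it for all Schur forms; the term ``strongly nonnegative'' in \cite{Li} means non-negative in our sense. Wan \cite{WanDec} extended Finski's theorem to strongly decomposably positive bundles, whose curvature is a sum of a Nakano and a dual Nakano part in special position.

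For $m=1$, weak positivity is known for $c_2$ by Griffiths \cite{Gri} and Fagioli \cite{Fag}, for Segre forms by Guler \cite{Gul}, and for $c_3$ by Wan \cite{WanThree}. Diverio-Fagioli \cite{DF} proved strong non-negativity for a subcone of the Schur cone which contains the Segre forms. This gives the non-negative version of Theorem \ref{thm_ind}a) for $m=1$. For quotients of trivial bundles, strong non-negativity of Schur forms is implicit in the classical description of invariant forms on Grassmannians as averages of Schubert cycles, cf. Stoll \cite{Sto}. On the negative side, Du \cite{Du} recently showed that for $m=1$ the top Chern form can be negative in every rank $r\geq 9$.

Theorem \ref{thm_main} falls short of a complete classification in one case, namely $n=2m+1$ and $r>m$. There, Theorem \ref{thm_ind} still gives positivity of all Schur forms other than the Chern forms $c_k$, $k>m$. These are positive for $m=1$ by \cite{Gri,Fag,WanThree}, but we have not settled the case $m\geq 2$. We also make no claim that the bound in Theorem \ref{thm_main}b) is optimal, or that the bound in a) is optimal for weak positivity.

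Let us explain the method. A Schur form is an average of determinants of matrices of $(1,1)$-forms. Such a determinant is formally the expectation of $\Omega(Z_1\wedge\dots\wedge Z_k)$, where the $Z_i$ are Gaussian covectors whose covariance is the curvature. If the covariance is positive definite, this gives strong non-negativity at once. For $m$-positive bundles it is indefinite in general, and there is no underlying measure. We show that one can nevertheless condition on the common kernel of some of the $Z_i$. The integrand then becomes a product of two factors, each depending on variables on which the covariance is positive definite. Such a product has a non-negative expectation, however large the correlation between the two sets of variables is.

The conditioning is modelled on the Kac-Rice formula, see Nicolaescu-Savale \cite{NS} for its relation with Euler forms. Gaussian integrals of a different kind, with the standard covariance, are used in \cite{Du}.

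The paper proceeds as follows. Section \ref{sect_prelim} collects the linear algebra and introduces Gaussian moments of indefinite forms. Section \ref{sect_pos} contains the proofs of Theorem \ref{thm_main}a), b) and of Theorems \ref{thm_ind}, \ref{thm_bound}. In Section \ref{sect_opt}, we prove Theorem \ref{thm_opt} and Theorem \ref{thm_main}c).

\section{Curvature matrices and their Gaussian moments}\label{sect_prelim}

In this section we translate our problem into linear algebra. Section \ref{sect_basic} fixes the terminology, Section \ref{sect_two} gives two expressions for Schur forms, and Section \ref{sect_gauss} treats Gaussian moments.

\subsection{Positivity for forms and for curvature matrices}\label{sect_basic}

Let $T$ be a complex vector space with coordinates $z_1,\dots,z_n$. We endow it with the standard Hermitian product and put $\omega:=\sum\imun\,dz_j\wedge d\overline{z}_j$.

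Real $(k,k)$-forms $\alpha$ on $T$ correspond linearly to Hermitian forms $\sigma\mapsto\alpha[\sigma]$ on $\wedge^kT$, in such a way that $\Omega(\xi)[\sigma]=|\xi(\sigma)|^2$. The form $\alpha$ is positive (resp. non-negative) exactly when $\alpha[\cdot]$ is positive definite (resp. semidefinite), see \cite[Theorem 1.2]{HK}.

The forms $\Omega(\xi)$, with $\xi$ decomposable of norm one, form a compact subset of an affine hyperplane missing the origin. So the cone they generate is closed. They span the space of real $(k,k)$-forms by \cite[Lemma III.1.4]{Dem}, and their average is a positive multiple of $\omega^k$. Hence any non-zero linear functional which is non-negative on them is positive on $\omega^k$. In other words, $\omega^k$ is strongly positive.

By a \textit{curvature matrix} of size $r$ on $T$ we mean an $r\times r$ matrix $\Theta$ of $(1,1)$-forms with $\overline{\Theta_{\lambda\mu}}=\Theta_{\mu\lambda}$. We write $\Theta_{\lambda\mu}=\sum c_{jl\lambda\mu}\imun\,dz_j\wedge d\overline{z}_l$ and define $q$ by (\ref{eq_curv}). This is a bijection between curvature matrices and Hermitian forms on $\comp^r\otimes T$. We call $\Theta$, or $q$, \textit{$m$-positive} if $q>0$ on non-zero tensors of rank at most $m$. By compactness, this condition is open. It is preserved by unitary conjugation of $\Theta$ and by passing to principal submatrices. It is also preserved by block diagonal sums, since the components of a tensor of rank at most $m$ have rank at most $m$.

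The entries of $\Theta$ commute, so $\det\Theta$, $c_i(\Theta)$ and $P_a(\Theta)$ are well defined, and they do not change when $\Theta$ is transposed. Transposition exchanges the Nakano and the dual Nakano conditions. It is therefore enough to prove our positive results for curvature matrices.

Conversely, $\Theta$ is the matrix of $\frac{\imun}{2\pi}R^E$ at the origin for the metric $\delta_{\lambda\mu}-2\pi\sum c_{jl\lambda\mu}z_j\overline{z}_l$ on a trivial bundle. Hence an $m$-positive curvature matrix and its transpose give an $m$-Nakano and an $m$-dual Nakano positive bundle over a small ball.

\subsection{Two formulas for Schur forms}\label{sect_two}

We refer to \cite{FH} for the representation theory used here. Let $a\in\Lambda(k,r)$ and let $a^T$ be the transposed partition. By the dual Jacobi-Trudi formula, $Y\mapsto P_a(Y)$ is the character of the irreducible representation $\rho$ of ${\rm GL}_r(\comp)$ of highest weight $a^T$. In particular, $N_a=\dim\rho$.

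Let $\Delta_j(Y)$ be the upper left $j\times j$ minor of $Y$, with $\Delta_0=1$. The next identity is classical, cf. Faraut-Kor\'anyi \cite[Chapter XI]{FK}.

\begin{lem}\label{lem_av}
For the Haar probability measure $du$, we have
\[
P_a(\Theta)=N_a\int_{U(r)}\bigwedge_i\Delta_{a_i}(u\Theta u^*)\,du.
\]
\end{lem}

\begin{proof}
The representation $\rho$ is generated by the unit vector $v=\bigotimes_i(e_1\wedge\dots\wedge e_{a_i})$ of $\bigotimes_i\wedge^{a_i}\comp^r$, and $\langle\rho(Y)v,v\rangle=\prod_i\Delta_{a_i}(Y)$. By Schur's lemma, $\int\rho(uYu^*)du=N_a^{-1}P_a(Y)\,\Id$. This proves the identity for complex matrices $Y$. It is polynomial in the entries, so it holds for $\Theta$.
\end{proof}

Let $R_a\subset(\comp^r)^{\otimes k}$ be the isotypic component of $\rho$, let $\kappa_a$ be the multiplicity of $\rho$ in it, and let $(v_\nu)$ be an orthonormal basis of $R_a$. The subspace $R_a$ is stable under permutations of the factors. We identify $\sigma\in\wedge^kT$ with the antisymmetric tensor in $T^{\otimes k}$ with components $(dz_{j_1}\wedge\dots\wedge dz_{j_k})(\sigma)$. Then $v_\nu\otimes\sigma\in(\comp^r\otimes T)^{\otimes k}$.

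\begin{lem}\label{lem_tens}
For any $\sigma\in\wedge^kT$, we have $P_a(\Theta)[\sigma]=\kappa_a^{-1}\sum_\nu q^{\otimes k}(v_\nu\otimes\sigma)$.
\end{lem}

\begin{proof}
The orthogonal projection $\Pi$ onto $R_a$ is a real combination of permutations, so its matrix is real and symmetric. Thus, with $\lambda,\mu$ running over $\{1,\dots,r\}^k$,
\[
\kappa_aP_a(\Theta)=\Tr(\Pi\,\Theta^{\otimes k})=\sum_\nu\sum_{\lambda,\mu}v_{\nu,\lambda}\overline{v}_{\nu,\mu}\,\Theta_{\lambda_1\mu_1}\wedge\dots\wedge\Theta_{\lambda_k\mu_k}.
\]
It remains to expand the entries of $\Theta$ and to use
\begin{equation}\label{eq_sign}
\bigwedge_{i=1}^k\imun\,\xi_i\wedge\overline{\eta}_i=(\imun)^{k^2}\,\xi_1\wedge\dots\wedge\xi_k\wedge\overline{\eta}_1\wedge\dots\wedge\overline{\eta}_k,
\end{equation}
which holds for all $(1,0)$-forms $\xi_i,\eta_i$.
\end{proof}

\subsection{Gaussian moments with indefinite covariance}\label{sect_gauss}

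Let $q$ be a Hermitian form of any signature on a finite-dimensional complex vector space $M$. We write $q(\cdot,\cdot)$ for its polarization, linear in the first argument. Elements of $M$ are linear functions on $M^*$, and $\Sym M$ is the algebra of holomorphic polynomials on $M^*$. On the algebra $\Sym M\otimes\overline{\Sym M}$ of all polynomials, we define a linear functional $\Ex_q$ by Wick's rule
\begin{equation}\label{eq_wick}
\Ex_q\big[\tau_1\cdots\tau_s\,\overline{\eta_1\cdots\eta_t}\,\big]:=\delta_{st}\sum_{\pi\in S_s}\prod_{i=1}^sq(\tau_i,\eta_{\pi(i)}),\qquad\tau_i,\eta_j\in M.
\end{equation}
We apply it coefficientwise to polynomials with values in forms. It has the following properties.

\begin{itemize}
\item[(E1)] If $q$ is positive definite, $\Ex_q$ is the integral against the centered complex Gaussian measure on $M^*$ with covariance $q$. This is Wick's theorem, see \cite[Chapter 1]{Jan}.
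\item[(E2)] If $F$ is a polynomial in the elements of a subspace $M'\subset M$ and their conjugates, then $\Ex_q[F]=\Ex_{q|_{M'}}[F]$.
\item[(E3)] If $M_0$ is a subspace of the kernel of $q$, then $\Ex_q[F]$ depends only on the restriction of $F$ to the annihilator $M_0^\circ\subset M^*$. Indeed, $\Ex_q$ vanishes on the ideal generated by $M_0$ and $\overline{M_0}$.
\end{itemize}

For $M=\comp^k\otimes T$, a point of $M^*$ is a $k$-tuple $Z=(Z_1,\dots,Z_k)$ of $(1,0)$-forms on $T$.

\begin{lem}\label{lem_det}
For any curvature matrix $\Theta$ of size $k$, we have $\det\Theta=\Ex_q[\Omega(Z_1\wedge\dots\wedge Z_k)]$. Equivalently, for any $\sigma\in\wedge^kT$,
\[
(\det\Theta)[\sigma]=\Ex_q\big[|f_\sigma|^2\big],\qquad\text{where }f_\sigma(Z):=(Z_1\wedge\dots\wedge Z_k)(\sigma).
\]
\end{lem}

\begin{proof}
We have $\Ex_q[\imun\,Z_\lambda\wedge\overline{Z}_\mu]=\Theta_{\lambda\mu}$. By (\ref{eq_sign}), for any $\pi\in S_k$,
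\[
\Omega(Z_1\wedge\dots\wedge Z_k)={\rm sgn}(\pi)\bigwedge_\lambda\imun\,Z_\lambda\wedge\overline{Z}_{\pi(\lambda)}.
\]
So the term of (\ref{eq_wick}) which pairs each $Z_\lambda$ with $\overline{Z}_{\pi(\lambda)}$ equals ${\rm sgn}(\pi)\bigwedge_\lambda\Theta_{\lambda\pi(\lambda)}$.
\end{proof}

For indefinite $q$, the number $\Ex_q[|f|^2]$ can be negative already for linear $f$. The following lemma is our source of positivity. It assumes nothing about the pairing between $M_1$ and $M_2$. The expansion in its proof is a variant of the known identity for the Bombieri norm of a product, cf. Reznick \cite{Rez}.

\begin{lem}\label{lem_prod}
Let $M_1,M_2\subset M$ be subspaces with $M_1\cap M_2=0$, such that $q$ is positive definite on each of them. Then $\Ex_q[|f_1f_2|^2]\geq 0$ for all $f_1\in\Sym M_1$ and $f_2\in\Sym M_2$.
\end{lem}

\begin{proof}
By the singular value decomposition, there are $q$-orthonormal bases $(x_i)$ of $M_1$ and $(y_j)$ of $M_2$ such that $q(x_i,y_j)=0$ for $i\neq j$, and $s_i:=q(x_i,y_i)\geq 0$ for $i\leq l:=\min(\dim M_1,\dim M_2)$. We regard $f_1$ as a polynomial in $x$ and $f_2$ as a polynomial in $y$.

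Apply (\ref{eq_wick}) to $f_1f_2\overline{f_1f_2}$, and sort the pairings by the numbers $\alpha_i$ of pairs $(x_i,\overline{y}_i)$ and $\beta_i$ of pairs $(y_i,\overline{x}_i)$. Choosing and removing these pairs amounts to applying the operator
\[
\frac{s^\alpha}{\alpha!}\,\partial_x^\alpha\partial_{\overline{y}}^\alpha\cdot\frac{s^\beta}{\beta!}\,\partial_y^\beta\partial_{\overline{x}}^\beta.
\]
All the other pairs with a non-zero contribution are of type $(x,\overline{x})$ or $(y,\overline{y})$. Hence
\[
\Ex_q\big[|f_1f_2|^2\big]=\sum_{\alpha,\beta\in\mathbb{N}^l}\frac{s^\alpha}{\alpha!}\,\frac{s^\beta}{\beta!}\,\Ex_q\big[\partial^\alpha f_1\,\overline{\partial^\beta f_1}\big]\,\Ex_q\big[\partial^\beta f_2\,\overline{\partial^\alpha f_2}\big]=\Tr(DG_1DG_2).
\]
Here the sum is finite, $D:={\rm diag}(s^\alpha/\alpha!)$, and $G_i:=(\Ex_q[\partial^\alpha f_i\,\overline{\partial^\beta f_i}])_{\alpha,\beta}$. By (E1) and (E2), $G_1$ and $G_2$ are Gram matrices. So $DG_1D$ and $G_2$ are positive semidefinite, and the trace of their product is non-negative.
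\end{proof}

\section{Positivity of Schur forms for $m$-positive vector bundles}\label{sect_pos}

This section contains the proofs of our positive results. In Section \ref{sect_proofs}, we state a pushforward identity for Gaussian moments and derive from it Theorem \ref{thm_ind} and Theorem \ref{thm_main}a), b). The identity is proved in Section \ref{sect_push}. Section \ref{sect_bound} deals with the lower bound.

\subsection{Block diagonal determinants, proofs of Theorems \ref{thm_main}a), b) and \ref{thm_ind}}\label{sect_proofs}

Let $1\leq p\leq k\leq n$, and let $U\subset\comp^k$ be spanned by the first $p$ basis vectors. We denote by $\Gr$ the Grassmannian of subspaces $K\subset T$ of dimension $n-p$, and by $dK$ its invariant probability measure. For $K\in\Gr$, choose an orthonormal basis $t_1,\dots,t_p$ of $K^\perp$, and let $t_1^*,\dots,t_p^*$ be the dual covectors, extended by zero on $K$. Put
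\[
A_K(Z):=\det\big(Z_\lambda(t_j)\big)_{\lambda,j=1}^p,\qquad\xi_K:=t_1^*\wedge\dots\wedge t_p^*.
\]
Neither $|A_K|^2$ nor $\Omega(\xi_K)$ depends on the basis. The annihilator $(U\otimes K)^\circ$ consists of those $Z$ for which $Z_1,\dots,Z_p$ vanish on $K$. Hence
\begin{equation}\label{eq_fact}
Z_1\wedge\dots\wedge Z_p=A_K(Z)\,\xi_K\qquad\text{on }(U\otimes K)^\circ.
\end{equation}

Let $q$ be a Hermitian form on $\comp^k\otimes T$ which is positive definite on $U\otimes K$. We denote by $\delta_K(q)>0$ the determinant of $q|_{U\otimes K}$ in an orthonormal basis, and we define the Schur complement
\begin{equation}\label{eq_compl}
q_K(\tau):=\min_{\eta\in U\otimes K}q(\tau+\eta).
\end{equation}
It is a Hermitian form on $\comp^k\otimes T$ whose kernel contains $U\otimes K$. The following identity is proved in Section \ref{sect_push}.

\begin{thm}\label{thm_push}
There is a constant $C=C(n,p)>0$ such that for any Hermitian form $q$ which is positive definite on $U\otimes K$ for all $K\in\Gr$, and for any polynomial $F$ in $Z,\overline{Z}$, we have
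\begin{equation}\label{eq_push}
\Ex_q[F]=C\int_{\Gr}\Ex_{q_K}\big[|A_K|^{2(n-p)}F\big]\,\frac{dK}{\delta_K(q)}.
\end{equation}
\end{thm}

For a partition $a$ of $k$, let $\mathcal{B}(a,m)$ be the set of $m$-positive curvature matrices of size $k$ on $T$ which are block diagonal, with blocks of sizes $a_1,a_2,\dots$.

\begin{cor}\label{cor_mom}
Let $\Theta\in\mathcal{B}(a,m)$ and assume that $n-k+e_m(a)\leq m$. Then $\Ex_q[|f_\sigma|^{2s}]\geq 0$ for all $\sigma\in\wedge^kT$ and all integers $s\geq 1$.
\end{cor}

\begin{proof}
Select $\min(a_i,m)$ basis vectors in the $i$-th block. Their total number is $p=k-e_m(a)\geq 1$, and after renumbering they span $U$. The form $q$ has two properties.

First, it is positive definite on $U\otimes T$. Indeed, different blocks are $q$-orthogonal, and the component of an element of $U\otimes T$ in each block has rank at most $m$. Second, it is positive definite on $\comp^k\otimes K$ for any $K\in\Gr$, because $\dim K=n-p\leq m$.

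In particular, Theorem \ref{thm_push} applies. Both $U\otimes T$ and $\comp^k\otimes K$ contain $U\otimes K$. So by (\ref{eq_compl}), the form $q_K$ is positive definite on
\[
M_1:=U\otimes K^\perp\qquad\text{and on}\qquad M_2:=U^\perp\otimes K.
\]

By (\ref{eq_fact}), on $(U\otimes K)^\circ$ we have $f_\sigma=A_KB_K$, where
\[
B_K(Z):=(\xi_K\wedge Z_{p+1}\wedge\dots\wedge Z_k)(\sigma).
\]
Clearly, $A_K\in\Sym M_1$. The polynomial $B_K$ depends only on the restrictions of $Z_{p+1},\dots,Z_k$ to $K$, so $B_K\in\Sym M_2$. From (E3) and Lemma \ref{lem_prod}, we obtain
\[
\Ex_{q_K}\big[|A_K|^{2(n-p)}|f_\sigma|^{2s}\big]=\Ex_{q_K}\big[|A_K^{n-p+s}\cdot B_K^s|^2\big]\geq 0.
\]
The result now follows from (\ref{eq_push}).
\end{proof}

\begin{prop}\label{prop_block}
Let $\Theta\in\mathcal{B}(a,m)$ and $d=n-k\geq 0$. Then $\det\Theta$ is positive under the assumption of Theorem \ref{thm_ind}b), and strongly positive under the assumption of Theorem \ref{thm_ind}a) or c).
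\end{prop}

\begin{proof}
We first prove the non-negative versions of the three statements.

Under the assumption a), each block has size at most $m$, so $q$ is positive definite. By Lemma \ref{lem_det} and (E1), $\det\Theta$ is an average of the forms $\Omega(Z_1\wedge\dots\wedge Z_k)$. Hence it is strongly non-negative.

Under the assumption b), $\det\Theta$ is non-negative by Lemma \ref{lem_det} and Corollary \ref{cor_mom} with $s=1$.

Under the assumption c), we use Theorem \ref{thm_push} with $p=k$. This is allowed because $\dim K=d<m$. Together with Lemma \ref{lem_det}, (E3) and (\ref{eq_fact}), it gives
\begin{equation}\label{eq_dens}
\det\Theta=C\int_{\Gr}\Ex_{q_K}\big[|A_K|^{2(d+1)}\big]\,\Omega(\xi_K)\,\frac{dK}{\delta_K(q)}.
\end{equation}
Consider the restriction of $q_K$ to $\comp^k\otimes K^\perp$. It is block diagonal, as the minimum in (\ref{eq_compl}) can be taken in each block separately. It is also $(m-d)$-positive. Indeed, if $\tau\in\comp^k\otimes K^\perp$ is non-zero of rank at most $m-d$ and $\eta\in\comp^k\otimes K$, then $\tau+\eta$ is non-zero of rank at most $m$.

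We have $\dim K^\perp=k$ and $e_{m-d}(a)\leq m-d$. So Corollary \ref{cor_mom} applies to this restriction, with $K^\perp$ and $m-d$ in place of $T$ and $m$. We take $\sigma=t_1\wedge\dots\wedge t_k$, so that $f_\sigma=A_K$, and $s=d+1$. By (E2), the coefficient of $\Omega(\xi_K)$ in (\ref{eq_dens}) is then non-negative. As $\xi_K$ is decomposable, $\det\Theta$ is strongly non-negative.

It remains to obtain strict positivity. Choose $\epsilon>0$ with $\Theta':=\Theta-\epsilon\omega\,\Id\in\mathcal{B}(a,m)$. For $J\subset\{1,\dots,k\}$, let $\Theta^J$ be the matrix which agrees with $\Theta'$ on $J\times J$, has $\epsilon\omega$ in the other diagonal places, and is zero elsewhere. Then $\Theta^J\in\mathcal{B}(a,m)$, and the expansion in principal minors reads
\[
\det\Theta=\epsilon^k\omega^k+\sum_{J\neq\emptyset}\det\Theta^J.
\]
The first term is strongly positive, and the non-negative statements apply to all the others.
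\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ind}]
Let $\Theta$ be an $m$-positive curvature matrix of size $r$. For $u\in U(r)$, the block diagonal sum of the upper left $a_i\times a_i$ submatrices of $u\Theta u^*$ belongs to $\mathcal{B}(a,m)$. Its determinant is the integrand in Lemma \ref{lem_av}. By Proposition \ref{prop_block}, this integrand takes values in the open convex cone of positive (resp. strongly positive) forms. Hence its average lies in the same cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}a) and b)]
Partitions with $a_1\leq m$ are covered by Theorem \ref{thm_ind}a), and this settles the case $r\leq m$. So let $a_1>m$. Then $k\geq m+1$, and
\begin{equation}\label{eq_el}
e_l(a)=k-\sum_i\min(a_i,l)\leq k-l\qquad\text{for }1\leq l\leq m.
\end{equation}

If $n\leq 2m$, then $e_m(a)\leq k-m\leq m-d$, and Theorem \ref{thm_ind}b) applies.

If $2n\leq 3m+1$, then $k\geq m+1\geq 2n-2m$, which means that $k\leq 2(m-d)$. Hence $d<m$ and $e_{m-d}(a)\leq k-(m-d)\leq m-d$. So Theorem \ref{thm_ind}c) applies.
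\end{proof}

\begin{rem}
If $a_2\geq 1$, the inequality in (\ref{eq_el}) is strict, and Theorem \ref{thm_ind}b) applies also for $n=2m+1$. This is why only Chern forms remain in that case.
\end{rem}

\subsection{A pushforward identity for Gaussian moments, a proof of Theorem \ref{thm_push}}\label{sect_push}

We first prove (\ref{eq_push}) for positive definite $q$, where it is an identity between integrals. We then extend it by analytic continuation.

We need the complex version of the linear Blaschke-Petkantschin formula, cf. \cite[\S 7.2]{SW}. It says that there is $C'=C'(n,p)>0$ such that for any integrable function $\phi$ of $Z'=(Z_1,\dots,Z_p)$,
\begin{equation}\label{eq_bp}
\int\phi\,dZ'=C'\int_{\Gr}\Big(\int_{Z'|_K=0}\phi\,|A_K|^{2(n-p)}\,dZ'\Big)dK,
\end{equation}
where $dZ'$ stands for the Euclidean measure on the space of integration. To see this, note that ${\rm GL}_p(\comp)\times U(n)$ acts transitively on the set of linearly independent $p$-tuples, and that both sides of (\ref{eq_bp}) define non-zero Radon measures carried by this set. Both measures are $U(n)$-invariant, and both are multiplied by $|\det g|^{2n}$ under $g\in{\rm GL}_p(\comp)$. After division by the $n$-th power of the Gram determinant of $Z'$, they become invariant measures on a homogeneous space. So they are proportional.

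Let $q$ be positive definite, and let $\gamma_q$ be the density of the Gaussian measure from (E1). Under this measure, the restriction of $Z$ to $U\otimes K$ is a Gaussian vector whose density at the origin is $\pi^{-p(n-p)}\delta_K(q)^{-1}$. Conditionally on its vanishing, $Z$ is a centered Gaussian vector in $(U\otimes K)^\circ$ whose covariance is the Schur complement $q_K$. If $\gamma_{q_K}$ denotes the density of the latter, we get
\[
\gamma_q|_{(U\otimes K)^\circ}=\pi^{-p(n-p)}\,\delta_K(q)^{-1}\,\gamma_{q_K}.
\]
We apply (\ref{eq_bp}) to $F\gamma_q$ and integrate over $Z_{p+1},\dots,Z_k$. This gives (\ref{eq_push}) with $C=C'\pi^{-p(n-p)}$.

Now fix $F$, and let $\mathcal{U}$ be the set of Hermitian forms which are positive definite on $U\otimes K$ for all $K\in\Gr$. It is convex, and it is open because $\Gr$ is compact. The left-hand side of (\ref{eq_push}) is a polynomial in $q$. The integrand on the right-hand side is a polynomial in $q$ of bounded degree, divided by a fixed power of $\delta_K(q)$, and both depend continuously on $K$. By compactness of $\Gr$, each point of $\mathcal{U}$ has a complex neighborhood on which $\delta_K$ is bounded away from zero uniformly in $K$. So the right-hand side is real analytic on $\mathcal{U}$. The two sides agree on the open subset of positive definite forms, hence on all of $\mathcal{U}$. \qed

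\subsection{A sharp lower bound, a proof of Theorem \ref{thm_bound}}\label{sect_bound}

Here $q$ is positive definite, and we write $q(\tau)=\langle e^L\tau,\tau\rangle$ for a self-adjoint operator $L$ on $M:=\comp^r\otimes T$. Both sides of (\ref{eq_bound}) are homogeneous of degree $k$ in $q$. So we may assume that $\Tr L=0$, that is, $g_\omega=1$.

For any $B\in{\rm End}(M)$, let $B^{(k)}:=\sum\Id\otimes\dots\otimes B\otimes\dots\otimes\Id$ be the induced operator on $M^{\otimes k}$. Let $\Pi$ be the orthogonal projection onto $\mathcal{R}:=R_a\otimes\wedge^kT\subset M^{\otimes k}$. For a $(k,k)$-form $\alpha$, the ratio $\alpha\wedge\omega^{n-k}/\omega^n$ is a fixed positive multiple of the trace of $\alpha[\cdot]$. Hence Lemma \ref{lem_tens} gives
\begin{equation}\label{eq_trace}
\frac{P_a(\Theta)\wedge\omega^{n-k}}{\omega^n}=N_a\,\frac{\Tr\big(\Pi\,e^{L^{(k)}}\big)}{\Tr\Pi},
\end{equation}
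where the constant is found by taking $L=0$, that is, $\Theta=\omega\,\Id$.

The linear functional $B\mapsto\Tr(\Pi B^{(k)})$ is invariant under conjugation by $U(r)\times U(n)$, which acts irreducibly on $M$. So it is a multiple of $\Tr B$, and $\Tr(\Pi L^{(k)})=0$. The fraction on the right-hand side of (\ref{eq_trace}) is therefore the mean of $e^t$ for a probability measure on the spectrum of $L^{(k)}$ with mean zero. Jensen's inequality gives (\ref{eq_bound}), with equality if and only if $L^{(k)}\mathcal{R}=0$.

Now let $k=n$. The set $\mathfrak{h}:=\{B\in\mathfrak{sl}(M):B^{(n)}\mathcal{R}=0\}$ is a Lie subalgebra, normalized by ${\rm GL}_r(\comp)\times{\rm GL}(T)$. The non-zero summands of
\[
\mathfrak{sl}(M)=\mathfrak{sl}_r\oplus\mathfrak{sl}(T)\oplus\big(\mathfrak{sl}_r\otimes\mathfrak{sl}(T)\big)
\]
are irreducible and pairwise non-isomorphic, so $\mathfrak{h}$ is a sum of some of them. It contains $\mathfrak{sl}(T)$, which acts trivially on $\wedge^nT$. It contains $\mathfrak{sl}_r$ exactly when $\rho$ is a power of the determinant, that is, when $P_a$ is a power of $c_r$.

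If $r,n\geq 2$, then $\mathfrak{h}$ does not contain the last summand. Otherwise, the brackets $[Y\otimes W,Y'\otimes W]=[Y,Y']\otimes W^2$ would force $\mathfrak{h}=\mathfrak{sl}(M)$. But $M^{\otimes n}$ has no non-zero $\mathfrak{sl}(M)$-invariants, as $0<n<\dim M$.

Thus equality holds if and only if $e^L$ is a tensor product of positive definite operators on $\comp^r$ and $T$, the first one being scalar unless $P_a$ is a power of $c_r$. This is the condition stated in Theorem \ref{thm_bound}. \qed

\section{Optimality of the positivity assumptions}\label{sect_opt}

In this section we prove Theorem \ref{thm_opt}. Its part a) with $k=m+1$ is Theorem \ref{thm_main}c).

It is enough to find a form $q$ which is non-negative on tensors of rank at most $m$, possibly in smaller rank and dimension, and a vector $\sigma$ with $P_a(\Theta)[\sigma]<0$. Indeed, extending $q$ by zero to a larger rank and dimension keeps both properties. For small $\epsilon>0$, the matrix $\Theta+\epsilon\omega\,\Id$ is then $m$-positive, and its Schur form is still negative on $\sigma$. Section \ref{sect_basic} provides the bundles.

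\subsection{Chern forms, a proof of Theorem \ref{thm_opt}a)}

Let $k\geq m+1$. We take rank $k$ and $T=\comp^k\oplus\comp^{m+1}$, with bases $u_1,\dots,u_k$ and $w_1,\dots,w_{m+1}$ of the two summands. An element of $\comp^k\otimes T$ is a pair $(\tau',\tau'')$ of matrices of sizes $k\times k$ and $k\times(m+1)$. Put
\[
q(\tau',\tau''):=|\Tr\tau'|^2+\sum_{\lambda,j}|\tau''_{\lambda j}|^2-\frac1m\Big|\sum_{j=1}^{m+1}\tau''_{jj}\Big|^2.
\]
The last two terms come from Choi's example \cite{Choi} of a linear map which is $m$-positive but not $(m+1)$-positive. A square matrix $Y$ of rank at most $m$ satisfies $|\Tr Y|^2\leq m\Tr(Y^*Y)$. So $q\geq 0$ on tensors of rank at most $m$.

Consider
\[
\sigma:=\sum_{j=1}^{m+1}u_1\wedge\dots\wedge u_{j-1}\wedge w_j\wedge u_{j+1}\wedge\dots\wedge u_k,\qquad x:=e_1\otimes u_1,\qquad y:=\sum_{j=1}^{m+1}e_j\otimes w_j.
\]
The kernel of $q$ contains all pairs $(\tau',0)$ with $\Tr\tau'=0$. On their annihilator, $Z_\lambda(u_j)=\delta_{\lambda j}\,x(Z)$, and so $f_\sigma=x^{k-1}y$ there. We have $q(x)=1$ and $q(x,y)=0$. Lemma \ref{lem_det}, (E3) and (\ref{eq_wick}) give
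\[
c_k(\Theta)[\sigma]=(k-1)!\,q(y)=(k-1)!\,\Big(m+1-\frac{(m+1)^2}{m}\Big)<0.
\]
This proves Theorem \ref{thm_opt}a). \qed

\subsection{General Schur forms, a proof of Theorem \ref{thm_opt}b)}

We take $r=a_1>m$. The partition $b:=a^T$ has exactly $r$ non-zero parts. Let $b'$ be obtained from it by lowering $b_r$ by one. Let $S\subset(\comp^r)^{\otimes(k-1)}$ be an irreducible subrepresentation of highest weight $b'$, and let $\sigma_0:(\comp^r)^{\otimes(k-1)}\to S$ be an equivariant projection. By Pieri's rule, $S\otimes\comp^r$ contains exactly one irreducible subrepresentation $R'$ of highest weight $b$. By equivariance and surjectivity, $(\sigma_0\otimes\Id)R_a=R'$.

\begin{lem}\label{lem_rank}
Every non-zero tensor in $R'\subset S\otimes\comp^r$ has rank $r$.
\end{lem}

\begin{proof}
The tensors of rank less than $r$ form a closed invariant subvariety of $\mathbb{P}(R')$. Suppose that it is not empty. By Borel's fixed point theorem, it contains the highest weight vector $v=\sum_jv_j\otimes e_j$. The smallest subspace $W\subset\comp^r$ with $v\in S\otimes W$ is stable under upper triangular matrices. So $W=\langle e_1,\dots,e_j\rangle$ for some $j<r$, and $v_j\neq 0$. Reducing modulo $S\otimes\langle e_1,\dots,e_{j-1}\rangle$, we see that $v_j$ is fixed by the unipotent upper triangular matrices. Hence it has weight $b'$. Then $b$ is obtained from $b'$ by raising the $j$-th entry, which contradicts $j<r$.
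\end{proof}

Let $T:=T_1\oplus\dots\oplus T_k$, where $T_i:=\comp^r$ for $i<k$ and $T_k:=S$. We identify $\comp^r\otimes S$ with $S\otimes\comp^r$. Let $q$ be the orthogonal sum of the following forms on the spaces $\comp^r\otimes T_i$:
\[
q_i(\tau):=|\Tr\tau|^2\quad\text{for }i<k,\qquad\qquad q_k(\tau):=C\,{\rm dist}(\tau,R')^2-\|\tau\|^2.
\]
Since $r>m$, Lemma \ref{lem_rank} and compactness show that $q_k$ is $m$-positive for large $C$. Then $q\geq 0$ on tensors of rank at most $m$.

Using the standard bilinear pairing on $\comp^r$, we regard $\sigma_0$ as an element of $T_1\otimes\dots\otimes T_k\subset T^{\otimes k}$, and we put $\sigma:=\sum_{\pi\in S_k}{\rm sgn}(\pi)\,\pi\sigma_0\in\wedge^kT$. For distinct $\pi$, the tensors $v_\nu\otimes\pi\sigma_0$ are orthogonal with respect to $q^{\otimes k}$. The sum $\sum_\nu q^{\otimes k}(v_\nu\otimes\pi\sigma_0)$ does not depend on $\pi$, because $R_a$ is stable under permutations. So Lemma \ref{lem_tens} and the definition of $q_1,\dots,q_{k-1}$ give
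\[
P_a(\Theta)[\sigma]=\frac{k!}{\kappa_a}\sum_\nu q_k\big((\sigma_0\otimes\Id)v_\nu\big)=-\frac{k!}{\kappa_a}\sum_\nu\big\|(\sigma_0\otimes\Id)v_\nu\big\|^2<0.
\]
This proves Theorem \ref{thm_opt}b) for all $n\geq(k-1)a_1+\dim S$. \qed

\end{document}
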